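\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exone}{\mathrm{ex}^{=1}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fq}{\mathbb{F}_q}

\begin{document}
\title{More counterexamples to sparse removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solymosi proposed two sparse versions of the removal lemma. The first asserts that if $\ex(n,H)=\Theta(n^\alpha)$ with $\alpha>1$, then an $n$-vertex graph with each edge in exactly one copy of $H$ has $o(n^\alpha)$ edges. Timmons and Verstra\"ete refuted this for a sequence of graphs with $\alpha=3/2$, the smallest of which has ten vertices. We refute it for the six-vertex graph $K_{3,3}-e$, for the $2$-blow-up of every tree other than a star, and for graphs with $\alpha=5/3$. The second asserts that an $n$-vertex union of $\Theta(n^{3/2})$ edge-disjoint quadrilaterals contains $\Omega(n^2)$ quadrilaterals. We refute this too, with a graph containing only $O(n^{17/10})$ quadrilaterals. The first conjecture remains open for $H=C_4$.
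\end{abstract}

\section{Introduction}

According to the removal lemma~\cite{RS,EFR}, an $n$-vertex graph with $o(n^{|V(H)|})$ copies of a fixed graph $H$ can be made $H$-free by deleting $o(n^2)$ edges. For bipartite $H$, the natural scale for such a statement is no longer $n^2$ but the {\em Tur\'an number} $\ex(n,H)$, the largest size of an $H$-free graph on $n$ vertices. We say that $H$ has {\em exponent} $\alpha$ if $\ex(n,H)=\Theta(n^\alpha)$. Following Fei~\cite{Fei}, we write $\exone(n,H)$ for the largest size of an $n$-vertex graph in which each edge lies in exactly one copy of $H$. Solymosi~\cite{Sol} made the following two conjectures, both recorded in~\cite{TV}.

\begin{conj}\label{unique}
If $H$ has exponent $\alpha>1$, then $\exone(n,H)=o(n^\alpha)$.
\end{conj}

\begin{conj}\label{count}
An $n$-vertex graph that is a union of $\Theta(n^{3/2})$ edge-disjoint quadrilaterals contains $\Omega(n^2)$ quadrilaterals.
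\end{conj}

Let $H_k$ consist of a quadrilateral together with $k-2$ new common neighbors for each of its two pairs of opposite vertices. Timmons and Verstra\"ete~\cite{TV} proved that $H_k$ has exponent $3/2$ and violates Conjecture~\ref{unique} when $k\ge5$. To our knowledge, no other counterexamples have appeared, and Conjecture~\ref{count} has remained open. In the positive direction, Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} proved that an $n$-vertex graph with $o(n^2)$ copies of $C_4$ and $o(n^{5/2})$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting $o(n^{3/2})$ edges.

\subsection{Main Results}

A {\em blow-up} of a tree $T$ replaces its vertices by independent sets and its edges by complete bipartite graphs. We write $T[r]$ for the blow-up in which all the sets have size $r$. We write $D(T)$ for the blow-up in which leaves get one vertex and non-leaves get two.

\begin{theorem}\label{trees}
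If $T$ is a tree with at least two non-leaves, then $H=D(T)$ has exponent $3/2$ and $\exone(n,H)=\Theta(n^{3/2})$.
\end{theorem}

Double stars give $H_k$ for all $k\ge3$, so Theorem~\ref{trees} contains the main theorem of~\cite{TV}. The smallest case is $H_3=K_{3,3}-e$, which has six vertices. By duplicating leaves we also obtain $T[2]$ for every tree $T$ that is not a star. The excluded stars correspond to the graphs $K_{2,t}$.

Next we show that the failure of Conjecture~\ref{unique} is not confined to one exponent. Let $P_\ell$ be the path with $\ell$ vertices.

\begin{theorem}\label{paths}
If $\ell\ge49$, then $H=P_\ell[3]$ has exponent $5/3$ and $\exone(n,H)=\Theta(n^{5/3})$.
\end{theorem}

Finally, Conjecture~\ref{count} is false by a power of $n$.

\begin{theorem}\label{quad}
There are $n$-vertex bipartite graphs $G_n$ with $(1+o(1))(n/2)^{3/2}$ edges such that $G_n$ is a union of edge-disjoint quadrilaterals and contains only $O(n^{17/10})$ quadrilaterals. Moreover, every $C_4$-free subgraph of $G_n$ has $O(n^{29/20})$ edges.
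\end{theorem}

Thus $G_n$ has asymptotically as many edges as the densest $C_4$-free bipartite graphs, and it has $o(n^2)$ quadrilaterals, yet almost all of its edges must be deleted to destroy them. In particular, $C_4$ cannot be added to the conclusion of the theorem of~\cite{CFSZ} quoted above. We do not settle Conjecture~\ref{unique} for $H=C_4$. The remaining gap is discussed in Section~\ref{remarks}.

\section{Outline of the Proofs}

Steps I--III give one construction for each theorem, and Step IV supplies the upper bounds. In the first two steps we follow the scheme of~\cite{TV}. The graph has a class $X_i$ for each vertex $i$ of $H$, and it is a union of edge-disjoint {\em standard copies} of $H$, each having its vertex $i$ in $X_i$. The task is to show that there are no other copies. Edges only join classes that are adjacent in $H$, so standard copies are induced subgraphs. Hence a copy of $H$ whose vertices all lie in one standard copy is equal to it.

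\subsection{Step I. Doubled trees.}

Let $H=D(T)$ be as in Theorem~\ref{trees}, and let $T_0$ be the tree spanned by the non-leaves of $T$. The two vertices of $H$ that replace a vertex of $T_0$ form a {\em twin pair}. Fix an edge $e_0$ of $T_0$. Number the vertices of $H$ so that the twin pairs at the ends of $e_0$ are $\{0,2\}$ and $\{1,3\}$, and put $R=\{0,1,2,3\}$.

Choose points $(\alpha_i,\beta_i)\in\mathbb Z^2$ for $i\in V(H)$ such that
\begin{itemize}
\item $\alpha_i=\beta_i=i$ for $i\in R$;
\item the $\alpha_i$ are distinct, and so are the $\beta_i$;
\item three of the points are collinear only if all three indices are in $R$.
\end{itemize}
This can be done one point at a time. For $i\ne j$ write $\alpha_{ij}=\alpha_j-\alpha_i$, $\beta_{ij}=\beta_j-\beta_i$ and $m_{ij}=\beta_{ij}/\alpha_{ij}$, and let $M=\max|\alpha_{ij}\beta_{kl}|$.

Let $p\equiv2\pmod 3$ be a large prime, let $t=p/(10M)$, and let $A\subset\fp$ consist of the integers in $[t,\,t+t/(4M)]$. Each class $X_i$ is a copy of $\fp^2$. For $v\in\fp^2$ and $a\in A$ we take the standard copy of $H$ whose vertex $i$ is
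\[ v+(\alpha_ia,\beta_ia^2)\in X_i, \]
and we call $a$ the {\em label} of its edges. Let $G_p$ be the union of these copies. An edge determines $a$ and then $v$, so the copies are edge-disjoint. Thus $G_p$ has $\Theta(p^2)$ vertices and $\Theta(p^3)$ edges.

\begin{proposition}\label{ptrees}
Every copy of $D(T)$ in $G_p$ is standard.
\end{proposition}

On the four classes indexed by $R$, this is the construction of~\cite{TV}. Differently scaled parabolas were also used in~\cite{AKSV,Tim}. Here the classes outside $R$ are put in general position, which forces every copy of $H$ to have a quadrilateral through all four classes of $R$.

\subsection{Step II. Tripled paths.}

Let $q$ be a large prime, and let $Q$ be a nondegenerate quadratic form of Witt index two on $V=\fq^6$. A {\em point} is a totally singular $1$-space, and a {\em line} is a totally singular $2$-space. These form the generalized quadrangle $Q^-(5,q)$, about which we use the following standard facts~\cite{PT}. There are $(q+1)(q^3+1)$ points and $(q^2+1)(q^3+1)$ lines, with $q^2+1$ lines through each point. Each point is orthogonal to $q^3+q+1$ points, and two non-orthogonal points are both orthogonal to exactly $q^2+1$ points. Since there is no totally singular $3$-space, a point orthogonal to a line lies on that line.

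Let $H=P_\ell[3]$ have vertices $(j,s)$, where $1\le j\le\ell$ and $1\le s\le3$. Divide the indices $j$ into {\em blocks} $\{6b+1,\dots,6b+6\}$, the last of which may be incomplete. To each vertex $x$ we assign a point $h(x)$, called its {\em pole}. We require
\[ h(6b+i,s)=h(6b+i+3,s)\qquad (1\le i,s\le3) \]
whenever both vertices exist, and there are no other coincidences. So each block has at most nine poles, and adjacent vertices have different poles. By Lemma~\ref{general} below, we may choose the poles to be pairwise non-orthogonal and such that any quadratic form vanishing at twenty of them is a multiple of $Q$.

The class $X_x$ is a copy of the set of points orthogonal to $h(x)$ and to no other pole. Call a line {\em good} if it contains no pole and no point orthogonal to two poles. All but $O(q^4)$ lines are good. A good line $L$ meets each $h(x)^\perp$ in exactly one point, and we take the standard copy $H(L)$ whose vertex $x$ is
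\[ L\cap h(x)^\perp\in X_x. \]
Let $G'_q$ be the union of these copies. The ends of an edge of $H(L)$ are distinct points and so span $L$. Hence the copies are edge-disjoint, and $G'_q$ has $\Theta(q^3)$ vertices and $\Theta(q^5)$ edges.

\begin{proposition}\label{ppaths}
If $\ell\ge49$, then every copy of $P_\ell[3]$ in $G'_q$ is standard.
\end{proposition}

\subsection{Step III. A product with few zero divisors.}

A finite field, or more generally a semifield such as one of Albert's twisted fields~\cite{Alb}, gives a $C_4$-free graph through the equation $y+y'=x*x'$. We use the same equation with a product that has just one line of zero divisors.

\begin{proposition}\label{product}
Let $q\ge7$ be prime and let $K=\mathbb F_{q^5}$. Define $\Delta u=u^q-u^{q^4}$ and
\[ u*w=w\,\Delta u+2u\,\Delta w+3\,\Delta(uw). \]
Then $*$ is $\fq$-bilinear, and for nonzero $u,w\in K$ we have $u*w=0$ if and only if $u,w\in\fq$.
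\end{proposition}

\begin{proposition}\label{graph}
Let $*$ be a bilinear product on a $d$-dimensional vector space $K$ over $\fq$. Suppose there is a $1$-space $U\subset K$ such that, for nonzero $u,w\in K$, we have $u*w=0$ if and only if $u,w\in U$. Then there is a bipartite graph on $2q^{2d}$ vertices that is an edge-disjoint union of $q^{3d-2}$ copies of $K_{q,q}$, and each of its quadrilaterals lies inside one of these copies.
\end{proposition}

Theorem~\ref{quad} follows quickly. For large $n$, let $q$ be the largest prime with $2q^{10}\le n$, so that $q\sim(n/2)^{1/10}$. Take the graph given by Propositions~\ref{product} and~\ref{graph} with $d=5$. In each of its $q^{13}$ copies of $K_{q,q}$, keep only the edges of a $K_{q-1,q-1}$. This splits into edge-disjoint quadrilaterals because $q-1$ is even. Add isolated vertices to obtain $G_n$.

The graph $G_n$ has $q^{13}(q-1)^2$ edges and at most $q^{13}\binom q2^2=O(n^{17/10})$ quadrilaterals. A $C_4$-free subgraph has $O(q^{3/2})$ edges in each $K_{q,q}$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, and so has $O(q^{29/2})=O(n^{29/20})$ edges in all.

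\subsection{Step IV. The Tur\'an numbers.}

Grzesik, Janzer and Nagy~\cite{GJN} proved that $\ex(n,T[r])=O(n^{2-1/r})$ for every tree $T$ and every $r$. As $D(T)\subset T[2]$, this gives $\ex(n,D(T))=O(n^{3/2})$ and $\ex(n,P_\ell[3])=O(n^{5/3})$.

If each edge of a graph lies in exactly one copy of $H$, then deleting one edge from each copy leaves an $H$-free graph. Hence $\exone(n,H)\le2\,\ex(n,H)$. For all large $n$ we may choose the primes in Steps I and II with $p=\Theta(n^{1/2})$ and $q=\Theta(n^{1/3})$, and add isolated vertices. Propositions~\ref{ptrees} and~\ref{ppaths} then give the matching lower bounds on $\exone(n,H)$, and Theorems~\ref{trees} and~\ref{paths} follow.

\section{Proof of Proposition 1}

\subsection{Common neighbors in $G_p$.}

The set $A$ was chosen so that, for $a,b,c,d\in A$,
\begin{equation}\label{slopes}
m_{ij}(a+b)=m_{kl}(c+d)\ \text{ in }\fp\quad\Longrightarrow\quad m_{ij}=m_{kl}\ \text{ in }\mathbb Q .
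\end{equation}
Indeed, if the slopes differ, then $r=\beta_{ij}\alpha_{kl}$ and $s=\beta_{kl}\alpha_{ij}$ are distinct integers of absolute value at most $M$. The integer $r(a+b)-s(c+d)$ is within $t$ of $2(r-s)t$. Its absolute value therefore lies between $t$ and $(4M+1)t<p$, so it is nonzero modulo $p$.

Consider a path $xyz$ with $x\in X_i$, $y\in X_l$ and $z\in X_j$, whose edges have labels $a$ and $b$ in that order. Then
\begin{equation}\label{path}
z-x=(\alpha_{il}a+\alpha_{lj}b,\ \beta_{il}a^2+\beta_{lj}b^2).
\end{equation}
If $i,j,l\in R$ are distinct and $z-x=(\xi,\eta)$, then expanding gives
\begin{equation}\label{ruzsa}
\alpha_{ij}\eta-\xi^2=\alpha_{il}\alpha_{lj}(a-b)^2 .
\end{equation}
This identity is due to Ruzsa~\cite{R}, and is also the basis of the argument in~\cite{TV}.

\begin{lemma}\label{codeg}
The graph $G_p$ has the following properties.
\begin{enumerate}
\item[\rm(i)] Two vertices in the same class have at most two common neighbors.
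\item[\rm(ii)] If $i\ne j$, and $x\in X_i$ and $z\in X_j$ have two common neighbors in $X_l$, then $i,j,l\in R$.
\item[\rm(iii)] If two vertices lie in a standard copy, then so do all their common neighbors.
\item[\rm(iv)] A quadrilateral that meets each of $X_0,X_1,X_2,X_3$ lies in a standard copy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $j=i$, equation~(\ref{path}) reads $z-x=(\alpha_{il}(a-b),\beta_{il}(a^2-b^2))$, and $a\ne b$. The ratio of the coordinates is $m_{il}(a+b)$, so by~(\ref{slopes}) the pair $x,z$ determines the slope $m_{il}$. Two different neighbors $l,l'$ of $i$ have $m_{il}=m_{il'}$ only if $i,l,l'\in R$, and a vertex of $R$ has just two neighbors in $R$. So there are at most two choices for $l$. Given $l$, we know $a-b$ and $a+b$, and hence $y$.

(ii) Let the two paths have labels $a,b$ and $a',b'$, where $a\ne a'$. By~(\ref{path}),
\[ \alpha_{il}(a-a')=\alpha_{lj}(b'-b)\ne0 \quad\text{and}\quad \beta_{il}(a^2-a'^2)=\beta_{lj}(b'^2-b^2). \]
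Dividing gives $m_{il}(a+a')=m_{lj}(b+b')$, so $m_{il}=m_{lj}$ by~(\ref{slopes}). The points with indices $i,l,j$ are therefore collinear.

(iii) Let $x\in X_i$ and $z\in X_j$ lie in a standard copy with label $c$, and let $y\in X_l$ be a common neighbor. The standard copy also contains a common neighbor in $X_l$, so by (ii) we may assume $i,j,l\in R$. Then $z-x=\alpha_{ij}(c,c^2)$, and the left side of~(\ref{ruzsa}) vanishes. Hence $a=b$, and~(\ref{path}) gives $a=c$. Thus $y$ is in the standard copy.

(iv) Let $x\in X_0$ and $z\in X_2$ be on the quadrilateral. Let the path through $X_1$ have labels $a,b$, and let the path through $X_3$ have labels $c,d$. By~(\ref{ruzsa}), $(a-b)^2=-3(c-d)^2$. As $p\equiv2\pmod3$, the element $-3$ is not a square, so $a=b$. The first path therefore lies in a standard copy, and (iii) applies.
\end{proof}

\subsection{Copies of $D(T)$.}

Let $F\subset G_p$ be a copy of $H$, and give color $i$ to each vertex of $F$ that lies in $X_i$. This coloring is a homomorphism from $F$ to $H$.

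\medskip

{\bf Claim 1.} {\em The colors on each twin pair of $F$ form a twin pair of $H$.}

\smallskip

{\it Proof of Claim 1.} A vertex of $T_0$ has degree at least two in $T$ and has a neighbor in $T_0$. So a twin pair of $F$ has at least three common neighbors, and by Lemma~\ref{codeg}(i) it receives two distinct colors $i,j$. Suppose $\{i,j\}$ is not a twin pair. Since $T$ is a tree, $i$ and $j$ have at most two common neighbors $l$ in $H$. None of these has $i,j,l\in R$, because opposite vertices of the quadrilateral $R$ are twins. By Lemma~\ref{codeg}(ii), our pair has at most two common neighbors in $G_p$, a contradiction. \qed

\medskip

By Claim 1, the coloring induces a homomorphism $\phi:T_0\to T_0$.

\medskip

{\bf Claim 2.} {\em Some edge of $T_0$ is mapped by $\phi$ to $e_0$.}

\smallskip

{\it Proof of Claim 2.} Suppose first that a vertex $v$ has distinct neighbors $w,w'$ with $\phi(w)=\phi(w')$. Then the twin pair of $F$ at $v$ has two common neighbors in one class, and Lemma~\ref{codeg}(ii) shows that $\phi$ maps $vw$ to $e_0$. Otherwise $\phi$ maps paths to non-backtracking walks, and in a tree these are paths. Then $\phi$ is injective, so it permutes the edges of $T_0$. \qed

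\medskip

By Claim 2 and Lemma~\ref{codeg}(iv), two adjacent twin pairs of $F$ lie in a standard copy. Since $T_0$ is connected, repeated use of Lemma~\ref{codeg}(iii) puts every twin pair of $F$ in that copy, together with its common neighbors. This accounts for all vertices of $F$, so $F$ is standard. \qed

\section{Proof of Proposition 2}

We first justify the choice of poles.

\begin{lemma}\label{general}
For fixed $m$ and large $q$, there are $m$ pairwise non-orthogonal points such that every quadratic form vanishing at twenty of them is a multiple of $Q$.
\end{lemma}

\begin{proof}
The quadratic forms on $V$ make up a space of dimension $21$. We choose the points one at a time so that any twenty or fewer impose independent linear conditions on this space. This suffices, since $Q$ vanishes at every point.

For each set of at most $19$ points already chosen, fix a form that vanishes on the set and is not a multiple of $Q$. As $Q$ is absolutely irreducible, the two quadrics meet in a threefold of degree at most four, so this form vanishes at $O(q^3)$ points. Also, $O(q^3)$ points are orthogonal to a point already chosen. There are more than $q^4$ points, so the next one can avoid all these sets.
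\end{proof}

Let $F\subset G'_q$ be a copy of $P_\ell[3]$, with consecutive triples $S_1,\dots,S_\ell$. The $j$th {\em level} of $G'_q$ is the union of the three classes $X_{(j,s)}$. The odd and the even levels form the two {\em sides} of the bipartite graph $G'_q$, and the triples $S_j$ alternate between the sides. Classes on the same side have different poles, so distinct vertices on the same side are distinct points. Adjacent vertices are orthogonal points.

Suppose some $S_j$ contains two orthogonal points, and let $L$ be the line they span. The neighboring triples are orthogonal to $L$, so they lie on $L$ and span it. Continuing in both directions, and back to $S_j$, we find that all of $F$ lies on $L$. An edge of $F$ spans $L$, so $L$ is good. Every vertex of $F$ is then a vertex of $H(L)$, and $F=H(L)$.

We may therefore assume that each $S_j$ consists of pairwise non-orthogonal points, and we seek a contradiction. The Gram matrix $(g_{ab})$ of $S_j$ has zero diagonal, so its determinant is $2g_{12}g_{13}g_{23}\ne0$. Thus $S_j$ spans a nondegenerate $3$-space, and $S_{j+1}$ spans its orthogonal complement. It follows that there is an orthogonal decomposition $V=W\oplus W'$ into nondegenerate $3$-spaces, with the vertices of $F$ on one side lying in $W$ and those on the other side lying in $W'$.

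Write a vector spanning a pole $h$ as $w+w'$, where $w\in W$ and $w'\in W'$. Then $Q(w)=-Q(w')$. Call $h$ {\em exceptional} if $Q(w)=0$. The form $w+w'\mapsto Q(w)$ has rank three, so it is not a multiple of $Q$. Hence at most $19$ poles are exceptional.

The next claim is a form of a classical property of triads in generalized quadrangles of order $(q,q^2)$; see~\cite[Chapter 1]{PT}.

\medskip

{\bf Claim 1.} {\em The classes with a given pole $h$ contain at most two vertices of $F$ in total. If $h$ is not exceptional, then these vertices lie in a single class.}

\smallskip

{\it Proof of Claim 1.} The vertices in question are points of $W\cap w^\perp$ on one side and points of $W'\cap w'^\perp$ on the other. The points of $W$ form a nondegenerate conic. So if $w\ne0$, then $W\cap w^\perp$ contains at most two points, and it contains only one if $Q(w)=0$. The same holds for $w'$ and $W'$.

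Suppose $w=0$. Then every point of $W$ is orthogonal to $h$, so all vertices of $F$ on the side of $W$ lie in one class. The remaining vertices lie in at most six adjacent classes. No pole lies in $W$, as it would be orthogonal to $h$, so each of these six classes contains at most two vertices of $F$. But $F$ has more than twelve vertices on each side. Therefore $w\ne0$, and likewise $w'\ne0$. This proves the claim for exceptional $h$.

If $h$ is not exceptional, then $V$ is the orthogonal sum of the three nondegenerate $2$-spaces
\[ \mathrm{span}(w,w'),\qquad W\cap w^\perp,\qquad W'\cap w'^\perp . \]
The first contains the point $h$. If the other two also contained points, these three points would span a totally singular $3$-space. So one of the other two contains no point. \qed

\medskip

{\bf Claim 2.} {\em The vertices of $F$ lie in the levels of at most eight blocks.}

\smallskip

{\it Proof of Claim 2.} Call a level {\em thin} if it contains at most two vertices of $F$. In a complete block, consider levels $6b+i$ and $6b+i+3$, which share three poles. If none of these poles is exceptional, then by Claim 1 each contributes vertices to at most one of the two levels. One of the levels then receives vertices from at most one pole, and so it is thin. A complete block with no thin level therefore has at least three exceptional poles, and there are at most six such blocks.

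Edges of $G'_q$ join consecutive levels, and $F$ stays connected when any two vertices are deleted. So $F$ cannot have vertices both before and after a thin level. Hence at most six blocks lie strictly between the first and last blocks that meet $F$. \qed

\medskip

Each block has at most nine poles. The two claims give $3\ell=|V(F)|\le8\cdot9\cdot2=144$, contrary to $\ell\ge49$. \qed

\section{Proof of Propositions 3 and 4}

\subsection{A determinant.}

Let $u_0,\dots,u_4$ be indeterminates, with indices taken modulo $5$. Let $N$ be the $5\times5$ matrix defined by
\begin{equation}\label{row}
(Nw)_i=-(2u_i+3u_{i-1})w_{i-1}+(u_{i+1}-u_{i-1})w_i+(2u_i+3u_{i+1})w_{i+1}.
\end{equation}

\begin{lemma}\label{det}
In $\mathbb Z[u_0,\dots,u_4]$ we have $\displaystyle\det N=24\prod_{i=0}^4(u_{i+1}-u_{i-1})$.
\end{lemma}

\begin{proof}
We first show that $\det N$ vanishes when $u_4=u_1$, working over the field $\mathbb Q(u_0,u_1,u_2,u_3)$. Put $\sigma=u_1+u_2+u_3$, and let $w_i=4u_i-3\sigma$ for $1\le i\le4$. Then $w_4=w_1$, so $(Nw)_0=0$ for every choice of $w_0$.

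Each of $(Nw)_2$, $(Nw)_3$ and $(Nw)_1+(Nw)_4$ is independent of $u_0$ and $w_0$, and has the form
\[ -(2u_b+3u_a)w_a+(u_c-u_a)w_b+(2u_b+3u_c)w_c, \]
where $(a,b,c)$ is $(1,2,3)$, $(2,3,1)$ and $(3,1,2)$ respectively. This expression is linear in $w$. It equals $3\sigma(u_c-u_a)$ when $w=u$, and it equals $4(u_c-u_a)$ when all entries of $w$ are $1$. So it vanishes for our choice of $w$. Finally, $w_0$ has the nonzero coefficient $-(2u_1+3u_0)$ in $(Nw)_1$, and we choose $w_0$ to make $(Nw)_1=0$. Then $Nw=0$ and $w\ne0$.

By cyclic symmetry, $\det N$ is divisible by each of the five forms $u_{i+1}-u_{i-1}$. Comparing degrees, it is a constant multiple of their product. At $(u_0,\dots,u_4)=(0,0,1,1,-1)$ the product is $2$. With rows and columns in the order $1,2,3,4,0$, the matrix $N$ becomes
\[
\begin{pmatrix}
1&3&0&0&0\\ -2&1&5&0&0\\ 0&-5&-2&-1&0\\ 0&0&-1&-1&-2\\ 0&0&0&3&1
\end{pmatrix},
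\]
whose leading principal minors are $1,7,11,-18,48$. The constant is therefore $24$.
\end{proof}

\subsection{Proof of Proposition 3}

The map $\Delta$ is $\fq$-linear, so $*$ is bilinear. Also, $\Delta u=0$ if and only if $u^{q^2}=u$, which in $\mathbb F_{q^5}$ means $u\in\fq$. In particular, $u*w=0$ for $u,w\in\fq$.

Conversely, let $u*w=0$ with $u,w\ne0$, and put $u_i=u^{q^i}$ and $w_i=w^{q^i}$. The right side of~(\ref{row}) is then $(u*w)^{q^i}$, so $(w_0,\dots,w_4)$ is a nonzero vector in the kernel of $N$. By Lemma~\ref{det},
\[ 24\prod_{i=0}^4(\Delta u)^{q^i}=0 . \]
As $q\ge7$, we get $\Delta u=0$, so $u\in\fq$. Now $0=u*w=5u\,\Delta w$, and hence $w\in\fq$. \qed

\subsection{Proof of Proposition 4}

Take two copies of $K\times K$, and join $(x,y)$ in the first to $(x',y')$ in the second when
\[ y+y'=x*x' . \]
This graph has $2q^{2d}$ vertices and $q^{3d}$ edges. Given an edge $e$ with ends $(x,y)$ and $(x',y')$, consider the sets
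\[ \{(x+s,\ y+s*x'):s\in U\}\quad\text{and}\quad\{(x'+t,\ y'+x*t):t\in U\}. \]
Since $s*t=0$ for $s,t\in U$, they span a copy $B_e$ of $K_{q,q}$ that contains $e$.

Suppose a quadrilateral through $e$ has other vertices $(x+s,z)$ in the first part and $(x'+t,z')$ in the second. Distinct neighbors of a vertex have distinct first coordinates, so $s,t\ne0$. The alternating sum of the four edge equations is $s*t=0$, so $s,t\in U$. The edge equations then give $z=y+s*x'$ and $z'=y'+x*t$. Thus every quadrilateral through $e$ lies in $B_e$.

It follows that $B_e$ is exactly the union of the quadrilaterals through $e$. If $f$ is an edge of $B_e$, then $B_e$ is a union of quadrilaterals through $f$, so $B_e\subset B_f$ and the two are equal. The graphs $B_e$ therefore partition the edges, and there are $q^{3d-2}$ of them. \qed

\section{Concluding remarks}\label{remarks}

$\bullet$ Conjecture~\ref{unique} remains open for $C_4$, and more generally for $K_{2,t}$ with $t\ge2$. These are the only graphs $D(T)$ containing a cycle that Theorem~\ref{trees} does not cover. Conjecture~\ref{count} would have implied the case $C_4$, so Theorem~\ref{quad} closes that route to a proof.

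\medskip

$\bullet$ Proposition~\ref{graph} gives a linear-algebraic route to a counterexample for $C_4$. Keeping one quadrilateral from each $K_{q,q}$ leaves a graph on $2q^{2d}$ vertices with $4q^{3d-2}$ edges, each in exactly one quadrilateral. So Conjecture~\ref{unique} fails for $C_4$ if, for one fixed $q$, products satisfying the hypothesis of Proposition~\ref{graph} exist in arbitrarily large dimension $d$. If they exist for a fixed $d$ and all large primes $q$, then the exponent $17/10$ in Theorem~\ref{quad} can be replaced by $3/2+1/d$. We do not know such a family with $d>5$.

\medskip

$\bullet$ We have not tried to optimize the constant $49$ in Theorem~\ref{paths}. It would be interesting to know whether long paths give counterexamples $P_\ell[r]$ for every $r\ge4$, and whether there is a counterexample with exponent less than $3/2$.

\end{document}
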